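\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\title{Integrality of the real strict order property hierarchy for uniform relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mutchnik asked whether the properties NSOP$_r$, for real $r \geq 3$, differ from Shelah's properties NSOP$_n$. We show that they do not differ among theories in which each definable relation $R$ satisfies the following condition:
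\begin{itemize}
\item[$(\star)$] There is an $N$ such that any relation on tuples that is defined by a conjunction of instances of $R$ and has a chain with $N$ terms also has a path with $N+1$ terms.
\end{itemize}
The same holds for hereditary classes. We also show that an NSOP$_n$ theory satisfying $(\star)$ is either NSOP$_3$ or PM$^{(2)}$, which is the dichotomy proposed by Bailetti.

We do not settle either problem without $(\star)$. In the general case we give one explicit family of digraphs whose presence would settle both. We also show that Mutchnik's hypothesis $\mathbf{H}(n+1)$ implies $\mathbf{H}(n)$, and that in any NSOP$_n$ theory the edges of a chain can be independently replaced by backward paths of length $n-2$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the real-valued refinement of Shelah's SOP$_n$ hierarchy \cite{Sh500} that Mutchnik introduced in \cite{Approx}. Shelah's property NSOP$_n$ says that a definable relation with an infinite chain contains a directed $n$-cycle. The issue is which other digraphs such a relation has to contain.

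\begin{defn}\label{defn:NSOPr}
Fix a binary relation $R$.
\begin{itemize}
\item A \emph{chain} for $R$ is a sequence $(a_i)$ with $R(a_i,a_j)$ for all $i<j$. A \emph{path} is a sequence $(a_i)$ with $R(a_i,a_{i+1})$ for all $i$.
\item $C_{p,k}$ is the digraph on $\Zb/p\Zb$ with edges $i \to i+j$ for $1 \leq j \leq k$. We write $C_n$ for $C_{n,1}$.
\item For real $r \geq 3$, a theory $T$ is \emph{NSOP$_r$} if every definable relation with an infinite chain receives a homomorphism from $C_{p,k}$ whenever $p/k \geq r$.
\end{itemize}
\end{defn}

This is one of the equivalent definitions in \cite[Sec.~2]{Approx}, where it is shown to agree with Shelah's when $r$ is an integer. Clearly NSOP$_r$ implies NSOP$_{\lceil r \rceil}$. Mutchnik asked whether the real hierarchy is distinct from the integer one. He also asked the quantifier-free version of this question, which is phrased in terms of a hereditary class $\Hc$ and the supremum $\mathfrak{o}(\Hc)$ of those $r$ for which $\Hc$ has SOP$_r$.

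A strong form of non-distinctness is isolated in \cite{Applications}. Following \cite{Dichotomy}, write $\mathbf{H}(n)$ for the statement that every digraph with an infinite chain and no quantifier-free instance of SOP$_{n+1}$ weakly embeds every finite digraph with no directed cycle of length at most $n$. The closest earlier results are the following.
\begin{itemize}
\item If $\Hc$ is defined by finitely many forbidden weakly embedded substructures, then $\mathfrak{o}(\Hc)$ is an integer \cite[Sec.~3]{Approx}. Mutchnik conjectures that this fails for general $\Hc$.
\item In an NSOP$_2$ theory, a relation with an infinite chain contains every finite oriented graph \cite{Applications}. By \cite{Chernikov}, this applies to all NSOP$_3$ theories.
\item Every free amalgamation theory satisfying a normality condition is either NSOP$_3$ or PM$^{(2)}$ \cite{Dichotomy}. (We recall PM$^{(2)}$ in Section~\ref{sec:consequences}.)
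\item If $\mathbf{H}(n)$ holds for all $n$, then every theory that is NSOP$_n$ for some $n$ is either NSOP$_3$ or PM$^{(2)}$ \cite{Dichotomy}.
\end{itemize}

Mutchnik proves the first result by replacing an omitted digraph with omitted digraphs of larger and larger girth. When there are only finitely many obstructions, this is eventually absurd. In general it is not, and one has to construct embeddings of the resulting digraphs. We do this under a hypothesis that makes no reference to a list of obstructions. We call it \emph{uniformity} (Definition~\ref{defn:uniform}). It is implied by $(\star)$, where the conjunctions may contain parameters. Our main results are these.
\begin{itemize}
\item If $R$ is a uniform relation with an infinite chain in an NSOP$_n$ theory, then $R$ contains every digraph whose edges can be given positive weights so that all closed walks of length less than $n$ have signed weight $0$ (Theorem~\ref{thm:clock} and Proposition~\ref{prop:uniform-ears}).
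\item For uniform theories and uniform hereditary classes, NSOP$_r$ is equivalent to NSOP$_{\lceil r\rceil}$ (Theorem~\ref{thm:integrality}).
\item A uniform theory that is NSOP$_n$ for some $n$ is either NSOP$_3$ or PM$^{(2)}$ (Theorem~\ref{thm:PM}).
\end{itemize}

These results fall short of a full answer to the questions of Mutchnik and Bailetti. In any NSOP$_n$ theory, compactness gives a bound $N$ as in $(\star)$ for each individual conjunction. What we assume is that the bound does not depend on the conjunction, and we do not know how to remove this assumption. It is used only to produce one family of digraphs, which we call \emph{ears}. Section~\ref{sec:general} contains what we can prove without it.

\section{Patterns and closed classes}\label{sec:patterns}

In this section we reduce the problem to one about classes of finite digraphs. Digraphs are finite and loopless unless we say otherwise. We write $G \to H$ if there is a homomorphism from $G$ to $H$. The transitive tournament on $\{1,\dots,m\}$ is $T_m$, and the directed path on the same set is $P_m$. The \emph{girth} of a digraph is the length of its shortest directed cycle.

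\begin{defn}
A \emph{pattern} $\Pi$ consists of
\begin{itemize}
\item disjoint finite sets $B$ (the \emph{base}) and $X$,
\item a digraph on $B \cup X$, whose edges are the \emph{inner edges} of $\Pi$, and
\item two sets $F^+,F^- \subseteq X \times X$.
\end{itemize}
Given a digraph $H$, we write $\Pi[H]$ for the digraph on $B \cup (X \times V(H))$ with the following edges.
\begin{itemize}
\item For each vertex $h$ of $H$, the set $B \cup (X \times \{h\})$ carries a copy of the inner edges.
\item For each edge $h \to h'$ of $H$, we have $(x,h) \to (y,h')$ if $(x,y) \in F^+$, and $(x,h') \to (y,h)$ if $(x,y) \in F^-$.
\end{itemize}
When we describe a pattern without mentioning $F^-$, it is empty.
\end{defn}

We will use two observations repeatedly. First, $H \to H'$ implies $\Pi[H] \to \Pi[H']$. Second, for any patterns $\Pi$ and $\Pi'$ there is a pattern $\Pi \circ \Pi'$ with $(\Pi\circ\Pi')[H] \cong \Pi[\Pi'[H]]$ for all $H$. Its base is $B \cup (X \times B')$, its other part is $X \times X'$, and its edges can be read off from $\Pi[\Pi'[T_2]]$.

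\begin{defn}
A class $\Kc$ of digraphs is a \emph{chain class} if it contains every $T_m$ and contains $G$ whenever $G \to H$ for some $H \in \Kc$. Fix a chain class $\Kc$.
\begin{itemize}
\item A pattern $\Pi$ is \emph{$\Kc$-admissible} if $\Pi[T_m] \in \Kc$ for every $m$.
\item $\Kc^*$ is the class of digraphs $H$ such that $\Pi[H] \in \Kc$ for every $\Kc$-admissible $\Pi$.
\item $\Kc$ is \emph{closed} if $\Pi[H] \in \Kc$ whenever $\Pi$ is $\Kc$-admissible and $H \in \Kc$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:core}
For any chain class $\Kc$, the class $\Kc^*$ is a closed chain class contained in $\Kc$.
\end{lem}
\begin{proof}
$\Kc^*$ contains each $T_m$ by the definition of admissibility, and it is closed under homomorphic preimages by the first observation. The pattern with empty base, $X=\{x\}$, and $F^+=\{(x,x)\}$ shows that $\Kc^* \subseteq \Kc$.

Suppose that $\Pi$ is $\Kc^*$-admissible and $H \in \Kc^*$. If $\Pi_0$ is $\Kc$-admissible, then $\Pi_0[\Pi[T_m]] \in \Kc$ for all $m$. So $\Pi_0 \circ \Pi$ is $\Kc$-admissible, and therefore $\Pi_0[\Pi[H]] \in \Kc$. Since $\Pi_0$ was arbitrary, $\Pi[H] \in \Kc^*$.
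\end{proof}

Chain classes arise in two ways. If $R$ is a binary relation with an infinite chain, let $\Kc(R)$ be the class of digraphs with a homomorphism to $R$. Definable relations are always interpreted in the monster model and may have parameters. (Parameters do not affect Definition~\ref{defn:NSOPr}, as they can be absorbed into the tuples.)

Now let $\Hc$ be a hereditary class in a finite relational language, and let $\tau(\bar x,\bar y)$ be the isomorphism type of a pair of tuples of the same length. Let $\Kc(\tau)$ be the class of digraphs $G$ for which some member of $\Hc$ contains tuples $(\bar a_u : u \in V(G))$ with $\tau(\bar a_u,\bar a_w)$ for all edges $u \to w$. We only consider those $\tau$ for which $\Kc(\tau)$ contains every $T_m$. The class $\Hc$ is \emph{NSOP$_r$} if each such $\Kc(\tau)$ contains $C_{p,k}$ whenever $p/k \geq r$.

\begin{lem}\label{lem:NSOPn}
If $R$ is a definable relation with an infinite chain in an NSOP$_n$ theory, then $C_n \in \Kc(R)^*$. Likewise, if $\Hc$ is NSOP$_n$, then $C_n \in \Kc(\tau)^*$.
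\end{lem}
\begin{proof}
Let $\Pi$ be $\Kc(R)$-admissible. By compactness there are a $B$-indexed tuple $\bar b$ and $X$-indexed tuples $(\bar a_i : i<\omega)$ whose initial segments give homomorphisms from each $\Pi[T_m]$ to $R$. Let $S(\bar x,\bar y)$ say that $\bar b\bar x\bar y$ gives a homomorphism from $\Pi[T_2]$ to $R$. Then $(\bar a_i)$ is an infinite chain for $S$, so $S$ has an $n$-cycle. Together with $\bar b$, this cycle gives a homomorphism from $\Pi[C_n]$ to $R$.

For $\Hc$, use Ramsey's theorem in place of compactness. It gives a type $\tau'$ and arbitrarily long finite sequences as above in which $(\bar b \bar a_i,\bar b\bar a_j)$ has type $\tau'$ for all $i<j$. The base coordinates are constant along any $n$-cycle for $\tau'$, so again we get a copy of $\Pi[C_n]$.
\end{proof}

\section{Removing holes}\label{sec:holes}

Covers of the form $\Pi[T_m] \to G$ are versions of the helix maps of \cite{Approx}, which go back to \cite{Sh500} and \cite{Malliaris}. The next lemma is Mutchnik's cycle-removal argument \cite[Sec.~3]{Approx}. We need it for cycles whose edges point in arbitrary directions, so we give the proof.

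A digraph is \emph{oriented} if it has no directed $2$-cycle. A \emph{hole} in an oriented digraph $G$ is an induced cycle of the underlying undirected graph (triangles included). Given a homomorphism $\pi : G' \to G$, a \emph{lift} of a hole $Z$ is a cycle in the underlying graph of $G'$ that $\pi$ maps bijectively onto $Z$.

\begin{lem}\label{lem:holes}
Let $\Kc$ be a closed chain class containing $C_n$, with $n \geq 3$. Let $G$ be oriented, and let $\Zc$ be a set of holes in $G$, each of length at least $n$. Suppose that $G' \in \Kc$ whenever there is a homomorphism $G' \to G$ under which no member of $\Zc$ has a lift. Then $G \in \Kc$.
\end{lem}
\begin{proof}
For $\Yc \subseteq \Zc$, let $Q(\Yc)$ be the statement that $G' \in \Kc$ whenever there is a homomorphism $G' \to G$ under which no member of $\Yc$ has a lift. We are given $Q(\Zc)$ and want $Q(\varnothing)$. So it is enough to show that $Q(\Yc \cup \{Z\})$ implies $Q(\Yc)$.

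Fix $\pi : G' \to G$ under which no member of $\Yc$ has a lift. List $Z$ in cyclic order as $z_0,\dots,z_{L-1}$. Let $X = \pi^{-1}(Z)$ and $B = V(G') \setminus X$. Define $c : X \to \Zb/n\Zb$ by $c(x) = \min(i,n-1)$ when $\pi(x) = z_i$. Since $Z$ is induced, every edge $x \to y$ of $G'$ inside $X$ has $c(y)-c(x) \in \{0,1,-1\}$. Put $(x,y)$ in $F^+$ if this difference is $1$ and in $F^-$ if it is $-1$. Let all other edges of $G'$ be inner edges. This defines a pattern $\Pi$. The map that fixes $B$ and sends $x \in X$ to $(x,c(x))$ is a homomorphism $G' \to \Pi[C_n]$. As $\Kc$ is closed, it remains to show that $\Pi$ is $\Kc$-admissible.

Forgetting the second coordinate gives homomorphisms $\Pi[T_m] \to G' \to G$. A lift of a member of $\Yc$ to $\Pi[T_m]$ would project to a lift in $G'$, so there is none. Suppose that $((x_i,h_i) : i<L)$ were a lift of $Z$, with $\pi(x_i) = z_i$. The edges between its consecutive vertices would force
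\[
h_0 < h_1 < \dots < h_{n-1} = \dots = h_{L-1} < h_0,
\]
which is impossible. Hence $\Pi[T_m] \in \Kc$ by $Q(\Yc \cup \{Z\})$.
\end{proof}

A \emph{walk} is allowed to traverse edges in either direction. Given weights on the edges, the \emph{weight} of a walk is the sum of the weights of its forward steps minus the sum of the weights of its backward steps.

\begin{defn}
An \emph{$L$-clock} on a digraph $G$ is an assignment of positive real weights to its edges under which every closed walk of length less than $L$ has weight $0$. It is an \emph{$(L,D)$-clock} if all of the weights lie in $[1,D]$.
\end{defn}

After rescaling, any $L$-clock is an $(L,D)$-clock for some integer $D$. A digraph with an $L$-clock has girth at least $L$.

\begin{lem}\label{lem:lengthen}
Let $\Kc$ be a closed chain class containing $C_n$, and let $L \geq n \geq 3$. If $\Kc$ contains every digraph with an $(L+1,D)$-clock, then it contains every digraph with an $(L,D)$-clock.
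\end{lem}
\begin{proof}
Fix an $(L,D)$-clock on $G$, and let $\Zc$ be the set of holes of length $L$ and non-zero weight. If a closed walk of length $L$ repeats a vertex or has a chord, then its weight is the sum of the weights of two shorter closed walks, and so is $0$. Therefore every closed walk of length at most $L$ and non-zero weight goes once around a member of $\Zc$.

Suppose that no member of $\Zc$ has a lift under $\pi : G' \to G$. Pull the weights back along $\pi$. A closed walk in $G'$ of length at most $L$ and non-zero weight would be a lift of a member of $\Zc$. So the pulled-back weights form an $(L+1,D)$-clock, and $G' \in \Kc$. Now apply Lemma~\ref{lem:holes}.
\end{proof}

\section{Ears}\label{sec:ears}

We will embed digraphs with long clocks one vertex at a time. In a closed class, a way of attaching a vertex to transitive tournaments is automatically a way of attaching it to any member of the class. The following pattern describes the attachment that we need.

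\begin{defn}\label{defn:ear}
For $\ell \geq 1$, the \emph{ear of length $\ell$} is the pattern $E_\ell$ with base $\{v\}$ and $X = \{1,\dots,\ell,*\}$ in which
\begin{itemize}
\item the inner edges are $v \to 1$ and $* \to v$, and
\item $F^+$ consists of $(k,k)$ and $(k,k+1)$ for $1 \leq k \leq \ell$ (reading $\ell+1$ as $*$), together with $(*,x)$ for every $x \in X$.
\end{itemize}
A chain class $\Kc$ \emph{has ears} if $E_\ell$ is $\Kc$-admissible for some $\ell$.
\end{defn}

Every directed cycle of $E_\ell[T_m]$ passes through $v$. There are no such cycles when $m \leq \ell$, so the content of the definition is that one $\ell$ works for all $m$.

\begin{lem}\label{lem:apex}
Let $\Kc$ be a closed chain class for which $E_\ell$ is admissible. Let $D$ be a positive integer, and let $L \geq (2\ell+1)D+2$. Then $\Kc$ contains every digraph with an $(L,D)$-clock.
\end{lem}
\begin{proof}
We argue by induction on the number of vertices, the empty digraph being trivial. Let $\omega$ be an $(L,D)$-clock on $G$ and fix a vertex $v$. By induction $G-v \in \Kc$, and so $E_\ell[G-v] \in \Kc$. We will show that $G \to E_\ell[G-v]$.

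For $u \neq v$, let $d(u)$ be the least weight of a directed path from $v$ to $u$, or $\infty$ if there is no such path. A path of weight $d(u)$ has length at most $d(u)$. Let
\[
\kappa(u) = \begin{cases} \lceil d(u)/D \rceil & \text{if } d(u) \leq \ell D, \\ * & \text{otherwise.} \end{cases}
\]
We check the three kinds of edges.
\begin{itemize}
\item If $v \to u$, then $d(u) \leq D$, so $\kappa(u) = 1$.
\item If $u \to v$, then $\kappa(u) = *$. Otherwise there would be a directed closed walk of length at most $\ell D+1 < L$, and it would have positive weight.
\item Let $u \to w$ be an edge of $G-v$. If $\kappa(u) = *$, then $(\kappa(u),\kappa(w)) \in F^+$ trivially. Otherwise $d(w) \leq (\ell+1)D$. Follow a lightest path from $v$ to $u$, then the edge $u\to w$, and then a lightest path from $v$ to $w$ in reverse. This closed walk has length at most $(2\ell+1)D+1 < L$, so $d(w) = d(u) + \omega(u,w)$. Hence $\kappa(w)$ is $\kappa(u)$ or $\kappa(u)+1$, and again $(\kappa(u),\kappa(w)) \in F^+$.
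\end{itemize}
So the map fixing $v$ and sending $u$ to $(\kappa(u),u)$ is the required homomorphism.
\end{proof}

\begin{thm}\label{thm:clock}
Let $n \geq 3$. If a closed chain class contains $C_n$ and has ears, then it contains every digraph with an $n$-clock.
\end{thm}
\begin{proof}
Fix $D$. By Lemma~\ref{lem:apex}, the class contains every digraph with an $(L,D)$-clock for some $L \geq n$. Repeated use of Lemma~\ref{lem:lengthen} lowers $L$ to $n$.
\end{proof}

Note that the length of the ears does not appear in the conclusion. This is why a qualitative hypothesis is enough to get sharp results.

\begin{defn}\label{defn:uniform}
A chain class $\Kc$ is \emph{$N$-uniform} if $\Pi[T_N] \in \Kc$ implies $\Pi[P_{N+1}] \in \Kc$ for every pattern $\Pi$. It is \emph{uniform} if it is $N$-uniform for some $N \geq 2$.

A relation $R$ with an infinite chain is \emph{uniform} if $\Kc(R)$ is uniform. A theory is \emph{uniform} if all of its definable relations with an infinite chain are. A hereditary class is \emph{uniform} if each $\Kc(\tau)$ is. The number $N$ may depend on $R$ or $\tau$.
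\end{defn}

Applying $(\star)$ to the relation $S$ in the proof of Lemma~\ref{lem:NSOPn} shows that $(\star)$ implies uniformity. The computation in the next proof is modeled on the Hagemann--Mitschke identities from universal algebra \cite{HM}.

\begin{prop}\label{prop:uniform-ears}
If $\Kc$ is $N$-uniform, then $E_{N+1}$ is $\Kc^*$-admissible. In particular, $\Kc^*$ has ears.
\end{prop}
\begin{proof}
Fix $m$. We split $E_{N+1}[T_m]$ into a pattern $\Sigma$. Its base consists of $v$ and the vertices $(*,i)$. The set $F^+$ consists of the edges $(k,i) \to (k+1,j)$ with $1 \leq k \leq N$ and $i<j$. All other edges are inner edges. Sending $(k,i)$ to $((k,i),k)$ for $1 \leq k \leq N+1$ and fixing the base gives
\[
E_{N+1}[T_m] \to \Sigma[P_{N+1}].
\]

Next, list $T_{2m+1}$ in increasing order as $y_1,\dots,y_m,v,x_1,\dots,x_m$. Define $f : \Sigma[T_N] \to T_{2m+1}$ by $f(v) = v$, $f(*,i) = y_i$, and
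\[
f((k,i),s) = \begin{cases} x_i & \text{if } k \leq s, \\ y_i & \text{if } k > s. \end{cases}
\]
This is a homomorphism, for the following reasons (where $i<j$).
\begin{itemize}
\item The edges inside the base are clearly preserved.
\item Since $1 \leq s < N+1$, we have $f((1,i),s) = x_i$ and $f((N+1,i),s) = y_i$. This handles the inner edges $v \to (1,i)$ and $(N+1,i) \to (*,j)$.
\item The vertex $y_i$ precedes both $y_j$ and $x_j$, and $x_i$ precedes $x_j$. This handles the inner edges $(*,i) \to (k,j)$ and $(k,i) \to (k,j)$.
\item An edge $((k,i),s) \to ((k+1,j),s')$ with $s<s'$ could only fail if $k \leq s$ and $k+1 > s'$, and these are incompatible.
\end{itemize}

Now let $\Pi$ be $\Kc$-admissible. Then $\Pi[\Sigma[T_N]] \to \Pi[T_{2m+1}] \in \Kc$. Applying $N$-uniformity to $\Pi \circ \Sigma$ gives $\Pi[\Sigma[P_{N+1}]] \in \Kc$, and hence $\Pi[E_{N+1}[T_m]] \in \Kc$. Thus $E_{N+1}[T_m] \in \Kc^*$.
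\end{proof}

Here are two unrelated sources of uniformity.

\begin{ex}
Suppose that a chain class $\Kc$ consists of the digraphs that receive no homomorphism from a member of a family $\mathcal{F}$. Suppose also that the underlying graphs of members of $\mathcal{F}$ have no induced path on $N$ vertices. Then $\Kc$ is $N$-uniform. Indeed, take $F \in \mathcal{F}$ with $F \to \Pi[P_{N+1}]$, and remove from $F$ the vertices sent to the base. Each remaining component has diameter at most $N-2$, so its image lies in fewer than $N$ consecutive copies of $X$. Shifting the components separately gives $F \to \Pi[T_N]$.
\end{ex}

\begin{ex}
Suppose that $R$ has an infinite chain and is preserved by ternary operations $p_1,\dots,p_M$ satisfying the identities of \cite{HM}:
\[
p_1(x,y,y) = x, \qquad p_k(x,x,y) = p_{k+1}(x,y,y), \qquad p_M(x,x,y) = y.
\]
These operations are idempotent, so they preserve every relation $S$ defined by a conjunction of instances of $R$ with parameters. Write $q_0(x,y) = x$ and $q_k(x,y) = p_k(x,x,y)$. Let $z_0,\dots,z_{2M}$ be a chain for $S$. Applying $p_{k+1}$ to the pairs $(z_{M+k},z_{M+k+1})$, $(z_k,z_{M+k+1})$, and $(z_k,z_{k+1})$ shows that $S$ relates $q_k(z_{M+k},z_k)$ to $q_{k+1}(z_{M+k+1},z_{k+1})$. This gives a path from $z_M$ to itself, and hence arbitrarily long paths. So $\Kc(R)$ is $(2M+1)$-uniform.
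\end{ex}

\section{Circles and positive maximality}\label{sec:consequences}

By Lemmas~\ref{lem:core} and~\ref{lem:NSOPn}, Proposition~\ref{prop:uniform-ears}, and Theorem~\ref{thm:clock}, we have the following.

\begin{cor}\label{cor:main}
Let $n \geq 3$. If $R$ is a uniform relation with an infinite chain in an NSOP$_n$ theory, then $\Kc(R)$ contains every digraph with an $n$-clock. The same holds for $\Kc(\tau)$ in a uniform NSOP$_n$ hereditary class. \qed
\end{cor}

It remains to find clocks on the digraphs of interest.

\begin{thm}\label{thm:integrality}
For every real $r \geq 3$, a uniform theory or hereditary class is NSOP$_r$ if and only if it is NSOP$_{\lceil r \rceil}$. In particular, if $\Hc$ is uniform and $3 < \mathfrak{o}(\Hc) < \infty$, then $\mathfrak{o}(\Hc)$ is an integer.
\end{thm}
\begin{proof}
Let $n = \lceil r \rceil$. Only the implication from NSOP$_n$ to NSOP$_r$ needs proof. Fix $p$ and $k$ with $p/k \geq r$, so that $p > (n-1)k$. Give the edge $i \to i+j$ of $C_{p,k}$ weight $j$. The weight of a closed walk is a multiple of $p$. If the walk has length less than $n$, then its weight has absolute value at most $(n-1)k$, and so it is $0$. Therefore $C_{p,k}$ has an $n$-clock, and Corollary~\ref{cor:main} applies.

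For the last statement, suppose that $n-1 < \mathfrak{o}(\Hc) < n$. Then $\Hc$ has SOP$_r$ for some $r \in (n-1,n)$. So it has SOP$_n$, which is a contradiction.
\end{proof}

A formula $\varphi(x;y)$ \emph{realizes} a finite graph $(V,E)$ if there are parameters $(b_u : u \in V)$ such that $\{\varphi(x;b_u) : u \in S\}$ is consistent for every clique $S$ and $\{\varphi(x;b_u),\varphi(x;b_w)\}$ is inconsistent for all distinct non-adjacent $u$ and $w$. A theory is PM$^{(2)}$ if and only if some formula realizes every finite graph \cite[Prop.~6.3]{Wild}.

\begin{thm}\label{thm:PM}
If $T$ is uniform and is NSOP$_n$ for some $n \geq 3$, then $T$ is either NSOP$_3$ or PM$^{(2)}$.
\end{thm}
\begin{proof}
Suppose that $T$ has SOP$_3$. Choose $q \geq 3$ so that $T$ has SOP$_q$ and is NSOP$_{q+1}$. Let $R$ be a definable relation with an infinite chain and no $q$-cycle. We use the formula that \cite{Dichotomy} uses for generic digraphs without short cycles:
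\[
\varphi(x_1,\dots,x_{q-2};y,z) = R(y,x_1) \wedge \bigwedge_{1 \leq j<q-2} R(x_j,x_{j+1}) \wedge R(x_{q-2},z).
\]

Fix a finite graph $(V,E)$. Let $G$ be the digraph with
\begin{itemize}
\item vertices $a_u$ and $c_u$ for each $u \in V$,
\item an edge $c_u \to a_w$ whenever $u$ and $w$ are distinct and non-adjacent, and
\item for each clique $S$, a new directed path $s^S_1 \to \dots \to s^S_{q-2}$, together with edges $a_u \to s^S_1$ and $s^S_{q-2} \to c_u$ for all $u \in S$.
\end{itemize}
Sending $a_u$ to $0$, $s^S_j$ to $j$, and $c_u$ to $q-1$ gives a homomorphism $G \to C_q$. Give every edge weight $1$. The weight of a closed walk is then a multiple of $q$. So a closed walk of length at most $q$ and non-zero weight is a directed $q$-cycle, up to reversal. Such a cycle would pass through some $a_w$, the path of a clique $S$, and some $c_u$. Then $u$ and $w$ would be distinct non-adjacent members of $S$, which is impossible. Hence $G$ has a $(q+1)$-clock.

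By Corollary~\ref{cor:main}, there is a homomorphism from $G$ to $R$. Use the images of $(a_u,c_u)$ as the parameters $b_u$. For a clique $S$, the image of the path of $S$ satisfies $\varphi(\bar x;b_u)$ for all $u \in S$. For distinct non-adjacent $u$ and $w$, a realization of $\varphi(\bar x;b_u) \wedge \varphi(\bar x;b_w)$ would form a $q$-cycle with the images of $c_u$ and $a_w$. So $\varphi$ realizes $(V,E)$.
\end{proof}

\section{What remains without uniformity}\label{sec:general}

The idea behind Lemma~\ref{lem:apex} also reduces $\mathbf{H}(n)$ to a single pattern. For $\ell \geq 2$, let $W_\ell$ be the pattern with base $\{v\}$, $X = \{1,\dots,\ell\}$, inner edges $v \to 1$ and $\ell \to v$, and $F^+ = \{(k,k') : k' \leq k+1\}$. Each $W_\ell[T_m]$ has girth at least $\ell+1$.

\begin{prop}\label{prop:W}
Let $\Kc$ be a closed chain class containing $C_n$, with $n \geq 3$. The following are equivalent.
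\begin{enumerate}
\item $\Kc$ contains every digraph of girth at least $n$.
\item $W_\ell$ is $\Kc$-admissible for some $\ell$.
\item For some $g$, $\Kc$ contains every digraph of girth at least $g$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) implies (2) with $\ell = n-1$.

Assume (2). We prove (3) with $g = \ell+1$, by induction on the number of vertices. Given $G$ of girth at least $\ell+1$ and a vertex $v$, let $\kappa(u)$ be the minimum of $\ell$ and the directed distance from $v$ to $u$. Out-neighbors of $v$ have $\kappa = 1$, in-neighbors have $\kappa = \ell$, and $\kappa$ increases by at most $1$ along any edge of $G-v$. So $u \mapsto (\kappa(u),u)$ gives $G \to W_\ell[G-v] \in \Kc$.

Finally, suppose that $g \geq n$ and that $\Kc$ contains every digraph of girth at least $g+1$. Let $G$ have girth at least $g$. Its directed $g$-cycles are holes, since a chord in either direction would give a shorter directed cycle. If none of them has a lift under $G' \to G$, then $G'$ has girth at least $g+1$. So $G \in \Kc$ by Lemma~\ref{lem:holes}. Iterating this shows that (3) implies (1).
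\end{proof}

\begin{cor}
For $n \geq 3$, $\mathbf{H}(n+1)$ implies $\mathbf{H}(n)$.
\end{cor}
\begin{proof}
Let $R$ be an infinite digraph with an infinite chain and no quantifier-free instance of SOP$_{n+1}$. We may assume that it is $\aleph_1$-saturated. The proof of Lemma~\ref{lem:NSOPn} uses only quantifier-free formulas, so $C_{n+1} \in \Kc(R)^*$.

Let $\Pi$ be $\Kc(R)$-admissible, and let $S$ be the relation built from $\Pi$ in that proof. We claim that $S$ receives a homomorphism from every $G$ of girth at least $n+2$. This is trivial if $S$ has a loop. Otherwise $S$ is a digraph with an infinite chain. It has no quantifier-free instance of SOP$_{n+1}$, and hence none of SOP$_{n+2}$, so the claim follows from $\mathbf{H}(n+1)$. Thus $\Kc(R)^*$ contains every digraph of girth at least $n+2$. By Proposition~\ref{prop:W}, it contains every digraph $G$ of girth at least $n+1$.

To get an injective homomorphism from such a $G$, replace each vertex by a copy of $T_{|V(G)|}$. This does not decrease the girth. Any homomorphism from the result to $R$ is injective on each of these copies, so we can choose distinct representatives.
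\end{proof}

We finish with a family of digraphs that can be embedded with no extra hypothesis. Write $G[v/H]$ for the result of replacing a vertex $v$ of $G$ by a copy of $H$, each vertex of which inherits the neighbors of $v$.

\begin{lem}\label{lem:substitute}
If $\Kc$ is a closed chain class and $G,H \in \Kc$, then $G[v/H] \in \Kc$. In particular, $\Kc$ is closed under adding a vertex that receives an edge from every old vertex.
\end{lem}
\begin{proof}
Let $\Theta_m$ be the pattern with empty base, inner digraph $T_m$, and $F^+ = X \times X$. Since $\Theta_m[T_k] \cong T_{mk}$, we have $\Theta_m[G] \in \Kc$. Therefore $G[v/T_m] \in \Kc$ for every $m$. This says that the pattern $\Pi$ with inner digraph $G$, $X = \{v\}$, and $F^+ = \{(v,v)\}$ is admissible. Finally, $\Pi[H] = G[v/H]$. For the last statement, take $G = T_2$.
\end{proof}

\begin{lem}\label{lem:long-path}
Let $\Kc$ be a closed chain class containing $C_n$, with $n \geq 3$, and let $v$ be a vertex of some $G \in \Kc$. Form $G^+$ by adding a directed path $r_0 \to \dots \to r_{n-3} \to v$ on new vertices $r_j$, and an edge from every vertex of $G-v$ to $r_0$. Then $G^+ \in \Kc$.
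\end{lem}
\begin{proof}
Let $\Pi$ be the pattern with empty base and $X = V(G)$ whose inner edges are those of $G-v$, and in which
\[
F^+ = \{(v,u) : v \to u\} \cup \{(u,v) : u \in V(G)\}, \qquad F^- = \{(u,v) : u \to v\}.
\]
Clearly $\Pi[T_1] \in \Kc$. Suppose that $\Pi[T_m] \in \Kc$. The vertex $(v,m+1)$ of $\Pi[T_{m+1}]$ has no out-edges. The rest of $\Pi[T_{m+1}]$ maps homomorphically to $G[v/\Pi[T_m]]$, by fixing $\Pi[T_m]$ and sending $(u,m+1)$ to $u$. So $\Pi[T_{m+1}] \in \Kc$ by Lemma~\ref{lem:substitute}.

Hence $\Pi$ is admissible and $\Pi[C_n] \in \Kc$. Sending $v$ to $(v,0)$, each other vertex $u$ of $G$ to $(u,1)$, and $r_j$ to $(v,j+2)$ gives $G^+ \to \Pi[C_n]$.
\end{proof}

\begin{thm}\label{thm:backward}
Let $n \geq 3$. Suppose that $G$ is obtained from some $T_k$ by replacing any set of edges $i \to j$ with directed paths of length $n-2$ from $j$ to $i$, using new interior vertices for each path. Then $G$ belongs to every closed chain class containing $C_n$. In particular, $G$ maps homomorphically to every definable relation with an infinite chain in an NSOP$_n$ theory.
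\end{thm}
\begin{proof}
Let $\Kc$ be such a class. Let $\Lambda$ be the pattern with base $\{v\}$ and $X = \{b,r_0,\dots,r_{n-3}\}$, with inner edges $v \to b$ and $r_0 \to \dots \to r_{n-3} \to v$, and with $F^+ = \{b,r_0\}^2$. The digraph $\Lambda[T_0]$ is a single vertex. The vertex $(b,m+1)$ of $\Lambda[T_{m+1}]$ has no out-edges, and the rest of $\Lambda[T_{m+1}]$ is a subdigraph of $\Lambda[T_m]^+$. So $\Lambda$ is admissible by Lemmas~\ref{lem:substitute} and~\ref{lem:long-path}.

Now argue by induction on $k$. Let $v$ be the first vertex of $T_k$. Let $H$ be obtained from $G$ by deleting $v$ and the interiors of the paths that end at $v$. By induction $H \in \Kc$, so $\Lambda[H] \in \Kc$. If one of the deleted paths starts at $u$, send $u$ to $(r_0,u)$ and send the interior of that path to $(r_1,u),\dots,(r_{n-3},u)$. Send every other vertex $u$ of $H$ to $(b,u)$, and fix $v$. This gives $G \to \Lambda[H]$.
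\end{proof}

For $n=3$, this says that the relation contains every tournament. That recovers the consequence of \cite{Applications} and \cite{Chernikov} mentioned in the introduction, without using Kim-independence.

For $n \geq 4$, the length $n-2$ cannot be lowered in the statement about closed classes. The digraphs of girth at least $n$ form a closed class, because a cycle of length less than $n$ in $\Pi[H]$ involves fewer than $n$ vertices of $H$, and these span an acyclic digraph. But replacing the edge $1 \to 3$ of $T_3$ with a backward path of length $n-3$ creates an $(n-1)$-cycle.

The backward paths in Theorem~\ref{thm:backward} have no edges between their interiors. In an ear they do, and the argument of Lemma~\ref{lem:long-path} does not seem to produce such edges. This is the gap between the results of this section and those of Section~\ref{sec:consequences}.

\begin{quest}\label{quest:ears}
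For $n \geq 4$, does every closed chain class containing $C_n$ have ears?
\end{quest}

By Theorem~\ref{thm:clock}, a positive answer would remove uniformity from Theorems~\ref{thm:integrality} and~\ref{thm:PM}. Conversely, suppose that $R$ witnesses SOP$_r$ in an NSOP$_{\lceil r\rceil}$ theory. Then for every $\ell$, the class $\Kc(R)^*$ must omit $E_\ell[T_m]$ for some $m$.

\begin{thebibliography}{9}

\bibitem{Wild}
Michele Bailetti.
\newblock A walk on the wild side: Notions of maximality in first-order theories.
\newblock arXiv:2409.19236, 2024.

\bibitem{Dichotomy}
Michele Bailetti.
\newblock Toward a new dichotomy in NSOP theories.
\newblock arXiv:2611.36324, 2026.

\bibitem{Chernikov}
Artem Chernikov.
\newblock SOP$_2$ = SOP$_3$.
\newblock arXiv:2608.13291, 2026.

\bibitem{HM}
J.~Hagemann and A.~Mitschke.
\newblock On $n$-permutable congruences.
\newblock {\em Algebra Universalis}, 3:8--12, 1973.

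\bibitem{Malliaris}
M.~E. Malliaris.
\newblock Edge distribution and density in the characteristic sequence.
\newblock {\em Annals of Pure and Applied Logic}, 162(1):1--19, 2010.

\bibitem{Approx}
Scott Mutchnik.
\newblock Approximations of the strict order property.
\newblock arXiv:2509.14517, 2025.

\bibitem{Applications}
Scott Mutchnik.
\newblock Some applications of the real strict order property hierarchy.
\newblock arXiv:2606.28740, 2026.

\bibitem{Sh500}
Saharon Shelah.
\newblock Toward classifying unstable theories.
\newblock {\em Annals of Pure and Applied Logic}, 80(3):229--255, 1996.

\end{thebibliography}

\end{document}
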